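\documentclass[a4paper,11pt,oneside,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[UKenglish]{babel}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cI}{\mathcal{I}_{\sigma^2}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\dist}{dist}
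\DeclareMathOperator*{\osc}{osc}

\begin{document}

\title[The maximum of the 2d scale-inhomogeneous DGFF: a short proof]{Extremes of the 2d scale-inhomogeneous discrete Gaussian free field: A short proof of convergence of the maximum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fels and Hartung showed that, for weak correlations, the centred maximum of the two-dimensional scale-inhomogeneous discrete Gaussian free field has a randomly shifted Gumbel limit. We give a short, direct proof. We condition the underlying free field on a macroscopic grid and count high local maxima. Gaussian regression at one vertex gives their conditional mean number, and one barrier estimate shows that a square of the grid rarely contains two of them. The proof uses no Gaussian comparison, branching random walks, prior tightness or tail asymptotics for a maximum. It gives formulas for both factors of the shift and a polynomial bound for the separation of high points. We also state a mild regularity condition on the variance profile, and show that the theorem fails if this condition is omitted.
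\end{abstract}
\maketitle

\section{Introduction}

For log-correlated fields such as branching Brownian motion (BBM) and the 2d discrete Gaussian free field (DGFF), the expected number of points at the height of the maximum diverges. This is a main source of difficulty in the study of their extremes, see \cite{Bramson,BDZ,DRZ}. The scale-inhomogeneous DGFF \cite{AZ,AO} gives each scale of the DGFF its own weight. In the regime of weak correlations the small scales are favoured, and the expected number of such points stays bounded. We use this fact to give a short proof of the limit theorem of Fels and Hartung \cite{FH} for the maximum. We first define the model.

\subsection{The discrete Gaussian free field}
Set $V_N=[0,N)^2\cap\ZZ^2$, $V_N^o=(0,N)^2\cap\ZZ^2$ and $V_N^\delta=(\delta N,(1-\delta)N)^2\cap\ZZ^2$. We write $|\cdot|$ for the maximum norm, $\|\cdot\|_2$ for the Euclidean norm and $\|\cdot\|$ for the norm of $L^2(\PP)$. Throughout, $n=\log N$. Let $S$ be simple random walk and let $\tau_A$ be its exit time from a finite set $A\subset\ZZ^2$. The Green kernel of $A$ is
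\[
G_A(v,w)=\frac{\pi}{2}\,\EE_v\big[\#\{0\le i<\tau_A:S_i=w\}\big].
\]

\begin{definition}
The DGFF on $V_N$ is the centred Gaussian field $\phi=\phi^N$ with covariance $G_{V_N^o}$. It vanishes outside $V_N^o$.
\end{definition}

\subsection{The two-dimensional scale-inhomogeneous discrete Gaussian free field}
For $k\ge0$ let $Q_k(v)=\{w\in V_N^o:|w-v|<k\}$, and let $\cF_k(v)$ be generated by $\{\phi_w:w\notin Q_k(v)\}$. For $\lambda\in(0,1]$, the box of side $N^{1-\lambda}$ around $v$ has interior $Q_k(v)$ with $k=\lfloor N^{1-\lambda}/2\rfloor$. With this $k$, put $\phi_v(\lambda)=\EE[\phi_v\mid\cF_k(v)]$, and put $\phi_v(0)=0$. The path $\lambda\mapsto\phi_v(\lambda)$ is piecewise constant. It makes the jumps
\[
\xi_k(v)=\EE[\phi_v\mid\cF_{k-1}(v)]-\EE[\phi_v\mid\cF_k(v)]
\quad\text{at the scales}\quad
\lambda_k=\Big(1-\frac{\log(2k)}{n}\Big)_+ .
\]

\begin{definition}
Let $\sigma:[0,1]\to[0,\infty)$ be measurable and let $\cI(x)=\int_0^x\sigma^2(s)\,\dd s$. The scale-inhomogeneous DGFF $\psi=\psi^N$ is
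\begin{equation}\label{eq:def}
\psi_v=\int_0^1\sigma(\lambda)\,\dd\phi_v(\lambda)=\sum_{k=1}^N s_k\,\xi_k(v),\qquad s_k=\sigma(\lambda_k).
\end{equation}
\end{definition}

\section{Main results}

Write $\sigma_0=\sigma(0)$ and $\sigma_1=\sigma(1)$. The first assumption is that of \cite{FH}.

\begin{assumption}\label{as:1}
$\cI(x)<x$ for $x\in(0,1)$ and $\cI(1)=1$. The function $\sigma$ is differentiable at $0$ and at $1$, and $\sigma_0<1<\sigma_1$.
\end{assumption}

The field only sees $\sigma$ at the points $\lambda_k$, whereas Assumption~\ref{as:1} concerns its integral. The second assumption links the two. It asks that upper and lower Riemann sums along the lattice scales agree up to $o(1/n)$.

\begin{assumption}\label{as:2}
$\sigma$ is bounded, and $\sum_{k\ge1}k^{-1}\osc_{[\lambda_{k+1},\lambda_k]}\sigma^2\to0$ as $N\to\infty$, where $\osc=\sup-\inf$.
\end{assumption}

Given Assumption~\ref{as:1}, this holds for step functions, functions of bounded variation and piecewise H\"older functions. More generally, it holds if $\sigma$ has finite $p$-variation for some $p\in(1,\infty)$. Indeed, each term tends to zero by continuity at $1$, and the terms with $k>M$ sum to $O(M^{-1/p})$ by H\"older's inequality.

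Assumption~\ref{as:2} is not stated in \cite{FH}, where $\sigma$ is treated as bounded and the scale as a continuous parameter. Some such condition is needed, since the theorem is false without one (Remark~\ref{rem:counter}). It only concerns the discretisation of the integral in \eqref{eq:def}: if the $s_k$ are local averages instead of point values, our proofs apply to every bounded $\sigma$ that satisfies Assumption~\ref{as:1} (Remark~\ref{rem:average}).

Let $\psi_N^*=\max_{v\in V_N}\psi_v$ and $m_N=2\log N-\frac14\log\log N$. The following is \cite[Theorem~2.1]{FH}.

\begin{thm}\label{thm:main}
Under Assumptions~\ref{as:1} and~\ref{as:2}, $\psi_N^*-m_N$ converges in law. There are a constant $\beta\in(0,\infty)$, determined by $\sigma(1)$, and a random variable $Y$ with values in $(0,\infty)$, whose law is determined by $\sigma(0)$, such that
\begin{equation}\label{eq:main}
\lim_{N\to\infty}\PP(\psi_N^*-m_N\le z)=\EE\big[\exp(-\beta Ye^{-2z})\big],\qquad z\in\RR.
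\end{equation}
\end{thm}

The variable $Y$ is the martingale limit \eqref{eq:Y}, and $\beta$ is given by \eqref{eq:beta}. On the way we obtain a quantitative form of \cite[Theorem~2.2]{FH}, with $\log r$ in place of $\log\log r$.

\begin{thm}\label{thm:sep}
Under Assumptions~\ref{as:1} and~\ref{as:2}, there are $c,C>0$ such that, for all $r\ge2$,
\[
\limsup_{N\to\infty}\PP\big(\exists v,w\in V_N:\ r\le\|v-w\|_2\le N/r,\ \ \psi_v,\psi_w\ge m_N-c\log r\big)\le Cr^{-c}.
\]
\end{thm}

\subsection{Related work}
For finitely many scales, the first order of the maximum is due to Arguin and Ouimet \cite{AO}, and the logarithmic correction and tightness to Fels \cite{Fels}. The proof of Theorem~\ref{thm:main} in \cite{FH}, the only one we know of, starts from \cite{Fels} and follows the scheme of Ding, Roy and Zeitouni \cite{DRZ}. It compares $\psi$ with branching random walks, studies the maximum under Gaussian perturbations, and replaces $\psi$ by a sum of four independent fields. It then derives right-tail asymptotics for the maximum of the fine part and couples that maximum to a limiting model. The extremal process is treated in \cite{FH2}. The corresponding results for variable-speed BBM are due to Bovier and Hartung \cite{BH1,BH2}.

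We borrow several ideas. Conditioning the DGFF on a grid comes from Bramson, Ding and Zeitouni \cite{BDZ}. Our barrier is a one-sided form of the path localisation in \cite{BH1,FH}, which goes back to Bramson \cite{Bramson}. Kistler, Schertzer and Schmidt \cite{KSS} derive a randomly shifted Gumbel law by conditional Poisson approximation, for first passage percolation on the hypercube. Counting a cluster through one distinguished point is classical for stationary sequences, see O'Brien \cite{OBrien}. Ouimet \cite{Ouimet} recently used this device for the Riemann zeta function on long intervals and found a constant of the same kind as \eqref{eq:beta}.

Regression at a high point and the martingale \eqref{eq:Y} both appear in the work of Biskup and Louidor \cite{BL} on intermediate level sets of the DGFF. That work identifies $Y$, up to a constant factor, with the total mass of a subcritical Liouville measure on the unit square. We do not use this identification.

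\subsection{Outline of proof}
Divide $V_N$ into $K^2$ squares and condition on the values of $\phi$ on their boundaries. Away from these boundaries, the restrictions of $\psi$ to different squares become independent. Let $Z_B$ be the number of local maxima above $m_N+z$ in the square $B$. The conditional probability that the field stays below $m_N+z$ is then essentially $\prod_B(1-p_B)$, where $p_B$ is the conditional probability that $Z_B\ge1$.

We never compute $p_B$. We replace it by the conditional mean of $Z_B$, which is a sum of Gaussian probabilities in a fixed dimension. The error is non-negative, so only its \emph{unconditional} mean has to be bounded. This follows from Proposition~\ref{prop:thin}, which says that a few deletions remove all pairs of high points at intermediate distance. The same proposition shows that the limit is not degenerate, so tightness is a consequence of the proof.

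\medskip\noindent\textit{Outline of the paper:}
Section~\ref{sec:aux} introduces the limiting objects and states the covariance estimates. Section~\ref{sec:sep} proves Proposition~\ref{prop:thin} and Theorem~\ref{thm:sep}, and Section~\ref{sec:main} proves Theorem~\ref{thm:main}. Appendix~\ref{sec:app} proves the covariance estimates.

\section{Auxiliary processes and estimates}\label{sec:aux}

From now on $N$ is large. The constants $c,C>0$ depend only on $\sigma$, unless stated otherwise.

\subsection{The Gibbs--Markov decomposition}
We use two textbook facts. The first is the Gibbs--Markov property, see \cite{Biskup}. For $A\subset V_N^o$, let $\cH(A)$ be the orthogonal complement of $\{\phi_w:w\notin A\}$ in the linear span of $\phi$, and let $P_A$ be the orthogonal projection onto it. Then
\[
P_A\phi_v=\phi_v-\EE[\phi_v\mid\phi_w,\ w\notin A]
\]
has covariance $G_A$. The space $\cH(A)$ increases with $A$, and $\cH(A)\perp\cH(A')$ if $A$ and $A'$ are disjoint and not adjacent. With $P_k^v=P_{Q_k(v)}$ we have $\xi_k(v)=(P_k^v-P_{k-1}^v)\phi_v$. In particular, the $\xi_k(v)$ are independent for fixed $v$.

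The second fact concerns the potential kernel $\fa$, see \cite[Theorem~4.4.4 and Proposition~4.6.2]{LL}. In our normalisation, $\fa(0)=0$ and, for $x\neq0$,
\begin{equation}\label{eq:kernel}
0<\fa(x)=\log\|x\|_2+c_0+O(|x|^{-2}),\qquad G_A(v,w)=\EE_v[\fa(S_{\tau_A}-w)]-\fa(v-w).
\end{equation}
Inserting this into $G_A(v,v)-G_A(v,w)+G_A(w,w)-G_A(w,v)$ gives, for $v,w\in A$,
\begin{equation}\label{eq:vario}
\|P_A(\phi_v-\phi_w)\|^2=2\fa(v-w)+O\Big(\frac{|v-w|}{\dist(\{v,w\},A^c)}\Big).
\end{equation}

\subsection{The limiting coarse and local fields}
For $K\in\{1,2,4,\dots\}$, let $\cB_K$ consist of the $K^2$ open dyadic squares of side $1/K$ in $(0,1)^2$, and let $U_K$ be their union. For $B\in\cB_K$ put $B^\delta=\{x\in B:\dist(x,\partial B)\ge\delta\}$. Let $\Pi_K(x,\cdot)$ be the exit distribution from $U_K$ of Brownian motion started at $x$. With $x_*=(\frac12,\frac12)$, set
\[
H_K(x,y)=\int\log\|a-y\|_2\,\Pi_K(x,\dd a),\qquad R_K(x)=e^{H_K(x,x)-H_1(x_*,x_*)},
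\]
and $\kappa=c_0+H_1(x_*,x_*)$. Thus $R_K$ is a normalised conformal radius, and $c\dist(x,\partial U_K)\le R_K(x)\le C$.

The kernel $H_1-H_2$ is the covariance of a continuous centred Gaussian field $h_2$ on $U_2$, see \cite[Section~2.2]{BL}. Let $h_1=0$, and obtain $h_{2K}$ from $h_K$ by adding an independent copy of $h_2$, rescaled in space, in each square of $\cB_K$. Then $h_K$ has covariance $H_1-H_K$, so that $\Var h_K=\log(R_1/R_K)$. Define
\[
\nu_K(\dd x)=R_K(x)^{2\sigma_0^2}e^{2\sigma_0h_K(x)}\,\dd x=R_1(x)^{2\sigma_0^2}e^{2\sigma_0h_K(x)-2\sigma_0^2\Var h_K(x)}\,\dd x .
\]
For each Borel set $A$, the sequence $\nu_K(A)$ is a non-negative martingale. Hence
\begin{equation}\label{eq:Y}
Y=\lim_{K\to\infty}\nu_K\big((0,1)^2\big)
\end{equation}
exists and is finite almost surely.

\begin{lemma}\label{lem:Y}
As $K\to\infty$, $\max_{B\in\cB_K}\nu_K(B)\to0$ in probability. Moreover, $\PP(Y=0)\in\{0,1\}$.
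\end{lemma}

\begin{proof}
Choose $p>1$ with $p\sigma_0^2<1$ and $\alpha:=2\sigma_0^2p(p-1)<1$. By Jensen's inequality,
\[
\EE\sum_{B\in\cB_K}\nu_K(B)^p\le K^{-2(p-1)}\int_{U_K}R_1^{2\sigma_0^2p^2}R_K^{-\alpha}\,\dd x\le CK^{\alpha-2(p-1)}\to0 .
\]
This proves the first claim. For the second we use the usual argument for multiplicative cascades, cf.\ \cite{KP}. On $B\in\cB_2$ write $\nu_K=e^{2\sigma_0h_2}\nu_K^B$, and let $\nu^B(A)=\lim_K\nu_K^B(A)$. Up to a constant factor, the four variables $\nu^B(B)$ are independent copies of $Y$. If $Y=0$, then $\nu^B(B^\delta)=0$, because $h_2$ is bounded on $B^\delta$. Also $\EE\nu^B(B\setminus B^\delta)\le C\delta$ by Fatou's lemma. Hence all four variables vanish almost surely on $\{Y=0\}$, and $\PP(Y=0)\le\PP(Y=0)^4$.
\end{proof}

Next, let $\eta$ be the DGFF on $\ZZ^2$ pinned at the origin. This is the centred Gaussian field with $\eta_0=0$ and $\|\eta_x-\eta_y\|^2=2\fa(x-y)$. Define
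\begin{equation}\label{eq:beta}
\beta=\frac{e^{2\kappa\sigma_1^2}}{\sqrt{8\pi}}\;\PP\big(\eta_x\le2\sigma_1\fa(x)\text{ for all }x\in\ZZ^2\big).
\end{equation}
Let $\beta_K$ be the same expression with the condition imposed only for $|x|\le K$. Then $\beta_K\downarrow\beta$. Positivity of $\beta$ and $Y$ is proved at the end of Section~\ref{sec:main}.

\subsection{Gaussian tails}
Put $m(t)=2t-\frac14\log t$, so that $m_N=m(n)$. If $X\sim\mathcal N(0,t)$ and $y\in\RR$, completing the square gives
\[
\PP(X>m(t)+y)=\frac{e^{-2t-2y}}{\sqrt{2\pi}}\int_0^\infty\exp\Big(-2a-\frac{(a+y-\frac14\log t)^2}{2t}\Big)\dd a .
\]
A smaller variance can be \emph{padded} to $t$ by adding an independent centred Gaussian. The added variable is non-negative with probability at least $\frac12$, so padding costs at most a factor $2$ in an upper bound for an increasing event. Thus, for centred Gaussian $X$,
\begin{align}
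\PP(X>m(t)+y)&\le e^{-2t-2y}&&\text{if }\Var X\le t\text{ and }y\in\RR,\label{eq:tail}\\
\PP(X>m_N+y)&=(1+o(1))\frac{e^{2b-2y}}{\sqrt{8\pi}\,N^2}&&\text{if }\Var X=n+b.\label{eq:sharp}
\end{align}
The second estimate is uniform for bounded $b$ and $y$.

\subsection{Covariance estimates}\label{sec:cov}
Let $g_k=G_{(-k,k)^2\cap\ZZ^2}(0,0)$, $g_0=0$ and $\gamma_k=g_k-g_{k-1}$. The two lemmas of this subsection are proved in Appendix~\ref{sec:app}.

\begin{lemma}\label{lem:inc}
We have $g_k=\log(2k)+\kappa+O(k^{-2})$. For all $v$, $\Var\xi_k(v)\le\gamma_k\le C/k$. The first inequality is an equality if $(v+(-k,k)^2)\cap\ZZ^2\subset V_N^o$.
\end{lemma}

This allows a simplification. For $k>N/n$ we have $|s_k-\sigma_0|\le C(\log n)/n$, by differentiability at $0$. Replacing these weights by $\sigma_0$ changes each $\psi_v$ by a centred Gaussian of variance at most $C(\log n)^3/n^2$. By a union bound, the largest change exceeds $n^{-1/4}$ with probability $o(1)$. It therefore suffices to prove both theorems for the modified field, which we again call $\psi$.

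The modified weights are bounded and satisfy
\begin{gather}
s_k=\sigma_0\ \text{ for }k>N/n,\qquad s_k\to\sigma_1\ \text{ for each fixed }k,\label{eq:W1}\\
\sum_{k=2}^Ms_k^2\log\frac{k}{k-1}=n\int_{\lambda_M}^{\lambda_1}\sigma^2(s)\,\dd s+o(1)\quad\text{uniformly in }M\le N/2,\label{eq:W2}\\
\sum_{k<N}\frac{(s_{k+1}-s_k)^2}{k}\to0.\label{eq:W3}
\end{gather}
For the original weights, the last two statements follow from Assumption~\ref{as:2} and $(s_{k+1}-s_k)^2\le|s_{k+1}^2-s_k^2|$. The modification changes both sums by $o(1)$. This is our only use of the oscillation condition.

For $j\ge0$, split the field at radius $e^j$ into a fine part and an independent large-scale part,
\[
F_w^j=\sum_{k\le e^j}s_k\xi_k(w),\qquad L_w^j=\psi_w-F_w^j .
\]

\begin{lemma}\label{lem:cov}
The following estimates hold.
\begin{enumerate}
\item[i.] Uniformly in $1\le M\le N/2$,
\[
\sum_{k\le M}s_k^2\gamma_k=n-n\cI(\lambda_M)+\kappa\sigma_1^2+O(M^{-2})+o(1).
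\]
\item[ii.] If $v,w\in V_N$ and $|v-w|\ge2e^j$, then $|\Cov(F_w^j,\psi_v)|\le C$.
\item[iii.] For fixed $\delta>0$ and $x\in\ZZ^2$, $\|\psi_{v+x}-\psi_v\|^2\to2\sigma_1^2\fa(x)$ uniformly in $v\in V_N^\delta$.
\end{enumerate}
\end{lemma}

\section{Proof of Theorem~\ref{thm:sep}}\label{sec:sep}

For $z\in\RR$, put $u=m_N+z$ and $\Gamma=\{v\in V_N:\psi_v>u\}$. By Lemma~\ref{lem:inc} and Lemma~\ref{lem:cov}~i., every $\psi_v$ has variance at most $T:=\sum_{k\le N}s_k^2\gamma_k=n+O(1)$. Hence, by \eqref{eq:tail},
\begin{equation}\label{eq:first}
\PP(v\in\Gamma)\le Ce^{-2z}N^{-2},\qquad v\in V_N .
\end{equation}

\begin{prop}\label{prop:thin}
For all $z\in\RR$ and $r\ge1$, there is a random set $\Gamma'\subset\Gamma$ which contains no pair with $r\le|v-w|\le N/r$ and satisfies
\[
\EE\,\#(\Gamma\setminus\Gamma')\le Ce^{4|z|}r^{-c}.
\]
\end{prop}

\begin{proof}
We may assume $e^3\le r\le\sqrt N$. For smaller $r$ take $\Gamma'=\emptyset$, and for larger $r$ take $\Gamma'=\Gamma$. Put $\ell_j=j\wedge(n-j)$ and $J=\{j\in\ZZ:\ell_j\ge\log r-2\}$. If $r\le|v-w|\le N/r$, then $2e^j\le|v-w|<2e^{j+1}$ for some $j\in J$.

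The function $x-\cI(x)$ is continuous and positive on $(0,1)$, and it vanishes with non-zero slope at both ends. So there is $\epsilon>0$ with $x-\cI(x)\ge3\epsilon\,(x\wedge(1-x))$. For $j\in J$ let $t_j=\sum_{k\le e^j}s_k^2\gamma_k$. Lemma~\ref{lem:cov}~i.\ gives $t_j=n-n\cI(1-j/n)+O(1)$, and therefore
\begin{equation}\label{eq:gap}
t_j\ge j+3\epsilon\ell_j-C,\qquad t_j\wedge(T-t_j)\le C\ell_j .
\end{equation}
Also $t_j\ge s_1^2\pi/2\ge1$. Call $w$ \emph{good} if
\[
L_w^j\le a_j:=\Big(1-\frac{t_j}{T}\Big)u+2\epsilon\ell_j\qquad\text{for all }j\in J .
\]
Let $\Gamma'$ be the set of good $w\in\Gamma$ for which there is no $v\in\Gamma$ with $r\le|v-w|\le N/r$. We count the two kinds of deleted points.

\smallskip\noindent\emph{Points that are not good.}
Fix $w$ and $j\in J$. Pad $F_w^j$ and $L_w^j$ to independent variables $F$ and $L$ with variances $t_j$ and $T-t_j$, and let $X=F+L$. The variable $D=L-(1-t_j/T)X$ is independent of $X$, and its variance is $t_j(T-t_j)/T\le C\ell_j$. If $L>a_j$ and $X\le u+\epsilon\ell_j$, then $D>\epsilon\ell_j$. By \eqref{eq:tail},
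\begin{align*}
\PP(\psi_w>u,\ L_w^j>a_j)&\le4\,\PP(X>u+\epsilon\ell_j)+4\,\PP(X>u)\,\PP(D>\epsilon\ell_j)\\
&\le Ce^{-2z}N^{-2}e^{-c\ell_j}.
\end{align*}
The sum over $w$ and $j\in J$ is at most $Ce^{-2z}r^{-c}$.

\smallskip\noindent\emph{Good points with a partner.}
If $w\in\Gamma$ is good and $j\in J$, then
\[
F_w^j>u-a_j=\frac{t_j}{T}u-2\epsilon\ell_j\ge m(t_j)-2\epsilon\ell_j-|z|-C .
\]
Here we used $u=m(T)+z+O(1)$, and $\frac tT\log T\le\log t+1$ for $1\le t\le T$. Fix $v,w$ with $2e^j\le|v-w|<2e^{j+1}$, and now let $X$ be $\psi_v$ padded to variance $T$. The variable
\[
F'=F_w^j-\Cov(F_w^j,\psi_v)\,X/T
\]
is independent of $X$ and has variance at most $t_j$. By Lemma~\ref{lem:cov}~ii., $|F'-F_w^j|\le C$ on the event $\{|X|\le3T\}$. Using \eqref{eq:tail} and then \eqref{eq:gap},
\begin{align*}
\PP(v,w\in\Gamma,\ w\text{ good})
&\le2\,\PP(X>u)\,\PP\big(F'>m(t_j)-2\epsilon\ell_j-|z|-C\big)+2\,\PP(|X|>3T)\\
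&\le Ce^{4|z|}N^{-2}e^{-2t_j+4\epsilon\ell_j}+CN^{-9/2}\\
&\le Ce^{4|z|}N^{-2}e^{-2j-2\epsilon\ell_j}+CN^{-9/2}.
\end{align*}
There are at most $CN^2e^{2j}$ such pairs for each $j$, and at most $N^4$ pairs in all. The total is at most $Ce^{4|z|}r^{-2\epsilon}+CN^{-1/2}$, and $N^{-1/2}\le1/r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sep}]
Apply Proposition~\ref{prop:thin} with $r/2$ in place of $r$, and with $z=-c'\log r-1$. If $v,w\in\Gamma$ and $r\le\|v-w\|_2\le N/r$, then $\Gamma\ne\Gamma'$. This has probability at most $Cr^{4c'-c}$. Take $c'=c/5$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

Fix $z\in\RR$, and keep $u$ and $\Gamma$ as above. Constants may now depend on $z$. Fix also a power of two $K$ and $\delta\in(0,1/(2K))$. We let $N\to\infty$, then $\delta\to0$, and then $K\to\infty$.

\subsection{Conditioning on a grid}
Remove from $V_N^o$ all vertices with a coordinate of the form $\lfloor iN/K\rfloor$. What remains is a union of non-adjacent rectangles $B_N$, one for each $B\in\cB_K$. Let $\cF$ be generated by the values of $\phi$ at the removed vertices. The spaces $\cH(B_N)$ and the $\sigma$-algebra $\cF$ are mutually independent. For $v\in B_N$ put
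\[
h_v^N=\EE[\phi_v\mid\cF]=\phi_v-P_{B_N}\phi_v,\qquad\chi_v=\psi_v-\sigma_0h_v^N .
\]

By \eqref{eq:kernel} and Donsker's theorem, uniformly for $v/N$ and $w/N$ in compact subsets of $U_K$, with $v\in B_N$,
\begin{align*}
G_{B_N}(v,v)&=n+\kappa+\log R_K(v/N)+o(1),\\
\Cov(h_v^N,h_w^N)&=(H_1-H_K)(v/N,w/N)+o(1).
\end{align*}
Subtracting \eqref{eq:vario} for $A=B_N$ from \eqref{eq:vario} for $A=V_N^o$ gives
\begin{equation}\label{eq:hreg}
\|h_v^N-h_w^N\|^2\le\frac{C|v-w|}{\delta N},\qquad v/N,\,w/N\in B^{\delta/2}.
\end{equation}
The fields are Gaussian, so Kolmogorov's tightness criterion applies. Thus $h^N$, rescaled in space and interpolated, converges in law to $h_K$ for the topology of locally uniform convergence on $U_K$.

Now let $v/N\in B^{\delta/2}$ and $M=\lfloor N/n\rfloor$. Then $Q_M(v)\subset B_N$ for large $N$, and \eqref{eq:W1} gives
\begin{equation}\label{eq:chi}
\chi_v=\sigma_0(P_{B_N}-P_M^v)\phi_v+\sum_{k\le M}s_k\xi_k(v)\ \in\ \cH(B_N).
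\end{equation}
The terms are orthogonal, so $\Var\chi_v=\sigma_0^2(G_{B_N}(v,v)-g_M)+\sum_{k\le M}s_k^2\gamma_k$. Differentiability at $0$ gives $n\cI(\lambda_M)=\sigma_0^2(n-\log(2M))+o(1)$. By Lemma~\ref{lem:inc} and Lemma~\ref{lem:cov}~i., uniformly in these $v$,
\begin{equation}\label{eq:varchi}
\Var\chi_v=n+\kappa\sigma_1^2+\sigma_0^2\log R_K(v/N)+o(1).
\end{equation}

We count the high local maxima in each square. Let $W_B=\{v\in V_N:v/N\in B^\delta\}$ and
\[
Z_B=\#\{v\in W_B:\ \psi_v>u,\ \psi_{v+x}\le\psi_v\text{ for all }|x|\le K\},\qquad\mu_B=\EE[Z_B\mid\cF].
\]

\begin{prop}\label{prop:mean}
As $N\to\infty$, the vector $(\mu_B)_{B\in\cB_K}$ converges in law to $(\beta_Ke^{-2z}\nu_K(B^\delta))_{B\in\cB_K}$.
\end{prop}

\begin{proof}
By \eqref{eq:chi}, $\mu_B=\sum_{v\in W_B}q_v(h^N)$, where, for deterministic $f$,
\[
q_v(f)=\PP\big(\chi_v>u-\sigma_0f_v,\ \ \chi_{v+x}-\chi_v\le\sigma_0(f_v-f_{v+x})\text{ for }0<|x|\le K\big).
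\]
By Skorokhod's representation theorem, it suffices to consider deterministic $f^N$ such that $f_v^N-f(v/N)\to0$ locally uniformly, for some continuous function $f$ on $U_K$. All limits below are uniform in $v\in W_B$.

Let $E_v=\{\chi_v>u-\sigma_0f_v^N\}$. By \eqref{eq:sharp} and \eqref{eq:varchi},
\[
N^2\,\PP(E_v)=\frac{e^{2\kappa\sigma_1^2}}{\sqrt{8\pi}}\,e^{-2z}R_K(v/N)^{2\sigma_0^2}e^{2\sigma_0f(v/N)}+o(1).
\]
Together with \eqref{eq:tail}, this shows that $\chi_v/\Var\chi_v\to2$ in probability, conditionally on $E_v$.

Put $\Delta_x=\chi_{v+x}-\chi_v$ for $|x|\le K$. By Lemma~\ref{lem:cov}~iii.\ and \eqref{eq:hreg}, $\|\Delta_x-\Delta_y\|^2\to2\sigma_1^2\fa(x-y)$. Hence $\Delta$ converges in law to $\sigma_1\eta$. By \eqref{eq:varchi},
\[
\Cov(\Delta_x,\chi_v)=\tfrac12\big(\Var\chi_{v+x}-\Var\chi_v-\Var\Delta_x\big)\to-\sigma_1^2\fa(x).
\]
Write
\[
\Delta_x=\Delta_x'+\Cov(\Delta_x,\chi_v)\frac{\chi_v}{\Var\chi_v}.
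\]
Then $\Delta'$ is independent of $\chi_v$. It also converges in law to $\sigma_1\eta$, because $\|\Delta_x-\Delta_x'\|=O(n^{-1/2})$. So, conditionally on $E_v$, the vector $\Delta$ converges in law to $\sigma_1\eta-2\sigma_1^2\fa$. Finally, $f_v^N-f_{v+x}^N\to0$, and $\eta_x$ has no atoms for $x\ne0$. We conclude that
\[
N^2q_v(f^N)=\beta_Ke^{-2z}R_K(v/N)^{2\sigma_0^2}e^{2\sigma_0f(v/N)}+o(1).
\]
The sum over $v\in W_B$ is a Riemann sum, and the claim follows.
\end{proof}

\subsection{Convergence in law}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $\psi_N^*\le u$, then all $Z_B$ vanish. If $\psi_N^*>u$ and $\Gamma\subset\bigcup_BW_B$, then some $Z_B$ counts the global maximiser. At most $CK\delta N^2$ vertices lie outside $\bigcup_BW_B$. By \eqref{eq:chi}, the $Z_B$ are independent given $\cF$. With $p_B=\PP(Z_B\ge1\mid\cF)$, the bound \eqref{eq:first} therefore gives
\begin{equation}\label{eq:step1}
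\Big|\PP(\psi_N^*\le u)-\EE\prod_B(1-p_B)\Big|\le CK\delta .
\end{equation}

By Lemma~\ref{lem:cov}~iii., distinct vertices of $W_B$ within distance $K$ almost surely carry different values of $\psi$. Two vertices counted by $Z_B$ thus have distance between $K$ and $N/K$. At most one of them belongs to the set $\Gamma'$ of Proposition~\ref{prop:thin} with $r=K$. Hence
\begin{equation}\label{eq:step2}
\EE\sum_B|\mu_B-p_B|=\EE\sum_B(Z_B-1)_+\le\EE\,\#(\Gamma\setminus\Gamma')\le CK^{-c}.
\end{equation}
Let $s=\sum_Bp_B$. Exchanging one factor at a time, and using $0\le e^{-p}-(1-p)\le p^2/2$, we get
\begin{equation}\label{eq:step3}
0\le e^{-s}-\prod_B(1-p_B)\le\tfrac12e^{1-s}\sum_Bp_B^2\le\max_Bp_B\le1\wedge\max_B\mu_B .
\end{equation}
Together, \eqref{eq:step1}--\eqref{eq:step3} yield
\[
\Big|\PP(\psi_N^*\le u)-\EE\,e^{-\sum_B\mu_B}\Big|\le CK\delta+CK^{-c}+\EE\big[1\wedge\max_B\mu_B\big].
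\]
We let $N\to\infty$, using Proposition~\ref{prop:mean}, and then $\delta\to0$. This gives
\[
\limsup_{N\to\infty}\Big|\PP(\psi_N^*\le u)-\EE\exp\big(-\beta_Ke^{-2z}\nu_K(U_K)\big)\Big|\le CK^{-c}+C\,\EE\big[1\wedge\max_B\nu_K(B)\big].
\]
As $K\to\infty$, the right-hand side vanishes by Lemma~\ref{lem:Y}, and $\beta_K\nu_K(U_K)\to\beta Y$ almost surely. This proves \eqref{eq:main}.

It remains to show that $\beta Y>0$ almost surely. Take $z=0$. For $K=1$ we have $\chi=\psi$, so \eqref{eq:varchi} and \eqref{eq:sharp} give $\EE\,\#\Gamma\ge c_1$ for some $c_1>0$. Fix an integer $r$ so large that Proposition~\ref{prop:thin} gives $\EE\,\#\Gamma'\ge c_1/2$. Cover $V_N$ by $r^2$ squares of side $N/r$. In each of them, the points of $\Gamma'$ have mutual distances less than $r$. So $\#\Gamma'\le r^4$, and
\[
\PP(\psi_N^*>m_N)\ge\PP(\Gamma'\ne\emptyset)\ge\frac{c_1}{2r^4}.
\]
By \eqref{eq:main}, $\EE\,e^{-\beta Y}<1$. Hence $\beta>0$ and $\PP(Y=0)<1$, and Lemma~\ref{lem:Y} gives $Y>0$ almost surely. The right-hand side of \eqref{eq:main} is therefore the distribution function of a real random variable.
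\end{proof}

\appendix
\section{Covariance estimates and discretisation}\label{sec:app}

\subsection{Covariance estimates}

\begin{proof}[Proof of Lemma~\ref{lem:inc}]
Let $f$ be harmonic in $(-1,1)^2$ with boundary values $\log\|x\|_2$. The Green function $f(x)-\log\|x\|_2$ extends across the sides by odd reflection. So $f$ is harmonic in a neighbourhood of the closed square, and the discrete Laplacian of $f(\cdot/k)$ is $O(k^{-4})$ by Taylor's formula. The exit time $\tau$ of the walk from $(-k,k)^2$ has mean $O(k^2)$. Hence $\EE_0f(S_\tau/k)=f(0)+O(k^{-2})$. By \eqref{eq:kernel},
\[
g_k=\EE_0\,\fa(S_\tau)=\log k+c_0+f(0)+O(k^{-2}).
\]
By scaling, $f(0)=\log2+H_1(x_*,x_*)$. This proves the expansion of $g_k$, and with it $\gamma_k\le C/k$.

Next, $\Var\xi_k(v)=G_{Q_k(v)}(v,v)-G_{Q_{k-1}(v)}(v,v)$. This is $\pi/2$ times the total weight of the walk paths from $v$ to $v$ that stay in $V_N^o$ and whose largest distance from $v$ is exactly $k-1$. Dropping the restriction to $V_N^o$ gives $\gamma_k$.
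\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cov}]
\emph{i.} Put $d_1=\gamma_1$ and $d_k=\gamma_k-\log\frac{k}{k-1}$ for $k\ge2$. By Lemma~\ref{lem:inc}, $d_k=O(k^{-2})$ and $\sum_{k\le M}d_k=\log2+\kappa+O(M^{-2})$. By \eqref{eq:W1} and dominated convergence, $\sum_k|s_k^2-\sigma_1^2|\,|d_k|\to0$. Thus
\[
\sum_{k\le M}s_k^2d_k=\sigma_1^2(\log2+\kappa)+O(M^{-2})+o(1).
\]
Add \eqref{eq:W2}, and note that $n\int_{\lambda_1}^1\sigma^2(s)\,\dd s\to\sigma_1^2\log2$.

\smallskip\emph{ii.} Let $d=|v-w|$. Write $F_w^j=\sum_{i=0}^jX_i$, where $X_i=\sum_{e^{i-1}<k\le e^i}s_k\xi_k(w)$. Then $\|X_i\|\le C$, and $X_i\in\cH(Q_\rho(w))$ with $\rho=\lfloor e^i\rfloor\le d/2$. If $k\le d-\rho$, the sets $Q_k(v)$ and $Q_\rho(w)$ are disjoint and not adjacent. If $k>d+\rho$, then $Q_\rho(w)\subset Q_{k-1}(v)$. In both cases $\xi_k(v)\perp X_i$. By the Cauchy--Schwarz inequality and Lemma~\ref{lem:inc},
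\[
|\Cov(X_i,\psi_v)|\le C\Big(\sum_{d-\rho<k\le d+\rho}\gamma_k\Big)^{1/2}\le C\sqrt{e^i/d}.
\]
The sum over $i\le j$ is bounded.

\smallskip\emph{iii.} By \eqref{eq:vario} and the triangle inequality, it suffices to show that
\[
\|(\psi_w-\psi_v)-\sigma_1(\phi_w-\phi_v)\|\to0
\]
uniformly over neighbours $v,w\in V_N^{\delta/2}$. We have $\psi_v=\Sigma_v\phi_v$ for the operator
\[
\Sigma_v=\sum_{k=1}^Ns_k(P_k^v-P_{k-1}^v)=s_N\,\mathrm{Id}+\sum_{k<N}(s_k-s_{k+1})P_k^v .
\]
Therefore
\begin{equation}\label{eq:split}
(\psi_w-\psi_v)-\sigma_1(\phi_w-\phi_v)=(\Sigma_w-\Sigma_v)\phi_w+(\Sigma_v-\sigma_1\mathrm{Id})(\phi_w-\phi_v).
\end{equation}

The first term is $\sum_{k<N}(s_k-s_{k+1})\zeta_k$, where $\zeta_k=(P_k^w-P_k^v)\phi_w$. Since $Q_{k-1}(w)\subset Q_k(v)\subset Q_{k+1}(w)$, both $P_k^w-P_{k-1}^w$ and $P_k^v-P_{k-1}^w$ project onto subspaces of the range of $P_{k+1}^w-P_{k-1}^w$. So $\zeta_k$ lies in this range, and
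\[
\|\zeta_k\|\le2\|\xi_k(w)+\xi_{k+1}(w)\|\le Ck^{-1/2}.
\]
In particular, $\zeta_k\perp\zeta_l$ for $|k-l|\ge2$. The squared norm of the first term is thus at most $C\sum_k(s_k-s_{k+1})^2/k$, which tends to zero by \eqref{eq:W3}.

For the second term in \eqref{eq:split}, fix $M\ge3$. The projections $P_k^v-P_{k-1}^v$ are mutually orthogonal, so its squared norm is at most
\[
\max_{k\le M}(s_k-\sigma_1)^2\,\|\phi_w-\phi_v\|^2+C\big(\|\phi_w-\phi_v\|^2-\|P_M^v(\phi_w-\phi_v)\|^2\big).
\]
By \eqref{eq:W1} and \eqref{eq:vario}, this is $o(1)+O(1/M)$. Let $N\to\infty$ and then $M\to\infty$.
\end{proof}

\subsection{The role of Assumption~\ref{as:2}}

\begin{rem}\label{rem:counter}
Assumption~\ref{as:1} alone does not imply Theorem~\ref{thm:main}, even for continuous $\sigma$. For each $N$, choose a smooth function $f_N$ with $|f_N|\le1$ and integral zero, which vanishes outside $(\frac13,\frac23)$ and equals $-1$ at all $\lambda_k\in(\frac13,\frac23)$. For any sequence $(N_i)$, the profile
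\[
\sigma^2(s)=\tfrac12+s+\sum_{i\ge2}4^{-i}f_{N_i}(s)
\]
is continuous and satisfies Assumption~\ref{as:1}. Consider $\sum_k\sigma^2(\lambda_k)\gamma_k$ at $N=N_i$. The smooth part of $\sigma^2$ preceding the $i$th term contributes $n+O(1)$, with a constant that depends only on $N_2,\dots,N_{i-1}$. The rest contributes at most $-\frac29 4^{-i}n+O(1)$. If $N_i$ grows fast enough, then $n\ge2i$ and $\Var\psi_v\le n-i$ for all $v$. Now \eqref{eq:tail} with $t=n-i$ gives $\PP(\psi_N^*>m_N+z)\le Ce^{-2i-2z}$. So $\psi_N^*-m_N\to-\infty$ in probability along $(N_i)$.
\end{rem}

\begin{rem}\label{rem:average}
Let $\sigma$ be any bounded measurable function satisfying Assumption~\ref{as:1}, and discretise the integral in \eqref{eq:def} by averages as follows. Put $s_1=\sigma_1$. For $i^2<k\le(i+1)^2$, let $s_k\geq 0$ be such that $s_k^2$ is the mean of $\sigma^2$ over $[\lambda_{(i+1)^2},\lambda_{i^2}]$, read as $\sigma_0^2$ if this interval is $\{0\}$. Then \eqref{eq:W2} is exact when $M$ is a square. Inside the $i$th block its error is $O(1/i)$, and that block contributes $O(1/i^2)$ to \eqref{eq:W3}. Both quantities tend to zero for fixed $i$, by continuity at $1$. So \eqref{eq:W2} and \eqref{eq:W3} hold. The reduction to \eqref{eq:W1} in Section~\ref{sec:cov} is unchanged. Hence Theorems~\ref{thm:main} and~\ref{thm:sep} hold for this field, with the same $\beta$ and $Y$, and with no condition on the oscillation of $\sigma$.
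\end{rem}

\end{document}
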